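# An elementary proof that convolution is generally not an open map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores proved that convolution on $\ell^1(G)$ is not an open map if the group $G$ is non-abelian or has an element of infinite order. We give a short, self-contained proof that needs neither ultrapowers nor von Neumann algebras. The abelian case rests on the pigeonhole principle and the intermediate value theorem. The non-abelian case rests on the positivity of one coefficient.

## 1. The theorem and its background

Let $G$ be a discrete group and $\ell^1(G)$ its complex convolution algebra, with norm $\|u\|=\sum_g|u(g)|$. We identify each $g\in G$ with the point mass at $g$. Multiplication is *open at* $(a,b)$ if it maps every neighbourhood of $(a,b)$ onto a neighbourhood of $ab$. It is *open* if this holds at every pair.

**Theorem** (Flores [3, Theorems 1.2 and 2.1]). *If $G$ is non-abelian or contains an element of infinite order, then multiplication in $\ell^1(G)$ is not open. Moreover, if $G$ is abelian and $x\in G$ has infinite order, then openness fails at every pair of nonzero elements $a,b\in\ell^1(\langle x\rangle)$ with $ab=0$.*

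Earlier, Draga and Kania [2] had proved non-openness for abelian groups whose dual has dimension at least two. They also showed that multiplication in $\ell^1(\mathbb Z)$ is not uniformly open. Whether it is open was recorded as an unsolved problem by Kania and Maślany [5].

To my knowledge, the proof in [3] is the only previous proof of the theorem. Its abelian half passes to a Banach algebra ultrapower and uses a homomorphism $\ell^1(G)^{\mathcal U}\to\ell^1(G^{\mathcal U})$, stated there without proof. It then truncates, maps a finitely generated subgroup of $G^{\mathcal U}$ into $\mathbb Z^2$, and compares winding numbers on a two-dimensional torus. Its non-abelian half uses Kaplansky's direct finiteness theorem, obtained from the group von Neumann algebra. It also constructs a character of a quotient of $\mathbb Z^2$, a functional on a double coset, and bump functions adapted to that character.

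**What is new** here is the proof, which dispenses with this machinery.

* In the abelian case we work with a single factorization $uv=cx^n$ in $\ell^1(G)$ itself. A counting argument (Lemma 1) cuts $u$ and $v$ down to a number of terms independent of $n$. The contradiction then concerns two trigonometric polynomials in one real variable, and it gives an explicit bound on $n$.
* In the non-abelian case we use openness itself in place of Kaplansky's theorem. One fixed pair of functions then works for every group, because a certain coefficient is a sum of squares.

From [3] we keep the test elements $cx^n$, the idea of a winding obstruction, the idea of deducing $ba=0$ from $ab=0$, and the functions $|\cos t|\pm\cos t$. No result of [3], or of any other paper cited, is assumed.

## 2. Abelian groups with an element of infinite order

For $S\subseteq G$, let $u_S$ be the function equal to $u$ on $S$ and to $0$ elsewhere.

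**Lemma 1.** *Let $G$ be an infinite group, let $E\subset G$ be finite, and let $M,c>0$. There is an integer $N$ with the following property. Whenever $y\in G$, $uv=cy$ and $\|u\|+\|v\|\le M$, some set $S\supseteq E$ with $|S|\le N$ satisfies*
$$\|u_Sv_S-cy\|<c/2 .$$

*Proof.* Fix an integer $K>2M^2/c$, and give each $g\in G$ the weight $|u(g)|+|v(g)|$. Starting from $S_0=E$, form $S_{j+1}$ by adding to $S_j$ the $|S_j|^2+1$ heaviest points outside it, breaking ties arbitrarily. The number $N=|S_K|$ depends only on $|E|$ and $K$.

The total weight is at most $M$, so $S_{j+1}\setminus S_j$ weighs at most $M/K$ for some $j<K$. Put $S=S_j$. Since the added points were the heaviest, each of $u-u_S$ and $v-v_S$ has $\ell^1$-mass at most $M/K$ on *every* set of at most $|S|^2+1$ points. The same is therefore true of their translates. Now
$$cy-u_Sv_S=(u-u_S)\,v+u_S\,(v-v_S).$$
The left side is supported on $SS\cup\{y\}$, which has at most $|S|^2+1$ points. The right side is a sum of multiples of translates of $u-u_S$ and $v-v_S$, with coefficients of total modulus $\|v\|+\|u_S\|\le M$. Summing absolute values over $SS\cup\{y\}$ gives $\|cy-u_Sv_S\|\le M^2/K<c/2$. ∎

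**Proof of the theorem for abelian $G$.** Let $x$ have infinite order, and let $a,b\in\ell^1(\langle x\rangle)$ be nonzero with $ab=0$. Such pairs exist: take the Fourier coefficients of two nonzero smooth functions on the circle with disjoint supports.

Since $\mathbb R$ is divisible, the map $x^m\mapsto m$ extends to a homomorphism $\lambda:G\to\mathbb R$. Put
$$\widehat u(t)=\sum_g u(g)e^{i\lambda(g)t}\qquad(t\in\mathbb R).$$
Then $\widehat u$ is continuous, $|\widehat u|\le\|u\|$, and $\widehat{uv}=\widehat u\,\widehat v$. The functions $\widehat a$ and $\widehat b$ are ordinary Fourier series, so neither vanishes identically. Multiplying $a$ and $b$ by nonzero scalars does not affect openness. We may thus assume that, for some $t_1,t_2\in\mathbb R$ and $L>0$,
$$\operatorname{Re}\widehat a\ge1\ \text{ on } I=[t_1,t_1+L],\qquad \operatorname{Re}\widehat b\ge1\ \text{ on } J=[t_2,t_2+L].$$
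Fix a finite set $E$ with $\|a-a_E\|,\|b-b_E\|<\frac12$, and put $M=\|a\|+\|b\|+1$.

Suppose that multiplication is open at $(a,b)$. Then there is $c>0$ such that every $cx^n$ can be written as $uv$ with $\|u-a\|,\|v-b\|<\frac12$. Take $N$ from Lemma 1, choose integers
$$D>4\pi M^2/c,\qquad n>3\pi D^N/L, \tag{1}$$
and fix such a factorization $uv=cx^n$.

*Step 1: truncate.* Take $S$ from Lemma 1 and put $P=\widehat{u_S}$, $Q=\widehat{v_S}$. We have $\|u_S-a\|\le\|u-a\|+\|a-a_E\|<1$, and likewise $\|v_S-b\|<1$. Hence
$$\operatorname{Re}P>0\ \text{ on }I,\qquad \operatorname{Re}Q>0\ \text{ on }J,\qquad |P(t)Q(t)-ce^{int}|<c/2\ \text{ on }\mathbb R. \tag{2}$$
As $|P|,|Q|\le M$, the last inequality gives $|P|,|Q|>c/(2M)$ everywhere.

*Step 2: find an almost period.* Cut the unit circle into $D$ equal arcs. Among the $D^N+1$ times $t=jL/D^N$, $0\le j\le D^N$, there are two at which $e^{i\lambda(g)t}$ lies in the same arc, for each $g\in S$. Their distance $\tau$ satisfies $3\pi/n<\tau\le L$, and $|e^{i\lambda(g)\tau}-1|\le2\pi/D$ for all $g\in S$. Thus
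$$|P(t+\tau)-P(t)|\le\frac{2\pi M}{D}<\frac{c}{2M}<|P(t)|\qquad(t\in\mathbb R), \tag{3}$$
and the same holds for $Q$.

*Step 3: compare arguments.* Let $\alpha,\beta:\mathbb R\to\mathbb R$ be continuous arguments of $P,Q$. By (3), the continuous function $\alpha(t+\tau)-\alpha(t)$ never equals $\pm\pi$. At $t=t_1$ it lies in $(-\pi,\pi)$, because $P$ stays in the open right half-plane on $I$. So it lies in $(-\pi,\pi)$ for every $t$. The same holds for $\beta(t+\tau)-\beta(t)$, starting from $t=t_2$.

By (2), the function $P(t)Q(t)e^{-int}$ always stays in the open right half-plane. Its argument $\gamma(t)=\alpha(t)+\beta(t)-nt$ therefore also changes by less than $\pi$ between $0$ and $\tau$. Hence
$$n\tau=[\alpha(\tau)-\alpha(0)]+[\beta(\tau)-\beta(0)]-[\gamma(\tau)-\gamma(0)]<3\pi ,$$
which contradicts $\tau>3\pi/n$. ∎

## 3. Non-abelian groups

**Lemma 2.** *In a unital Banach algebra with open multiplication, $ab=0$ implies $ba=0$.*

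*Proof.* Openness at $(a,b)$ gives pairs $(u,v)$ arbitrarily close to $(a,b)$ with $uv=c1$ for some $c>0$. In the same way, openness at $(v,0)$ gives right-invertible elements $v'$ arbitrarily close to $v$. If $v'$ is close enough, then $uv'$ is invertible, being close to $c1$. So $v'$ is also left invertible, hence invertible, and therefore $u$ is invertible. Thus $v=cu^{-1}$ commutes with $u$. Letting $(u,v)\to(a,b)$ gives $ba=ab=0$. ∎

**Proof of the theorem for non-abelian $G$.** Let $p_m$ and $q_m$ be the Fourier coefficients of $|\cos t|+\cos t$ and $|\cos t|-\cos t$. The product of these functions is zero. Their coefficients are real, even in $m$, and $O(m^{-2})$. They agree except at $m=\pm1$, so
$$p_mq_{-m}=p_m^2\ge0\quad(m\ne\pm1),\qquad p_0=2/\pi. \tag{4}$$

Choose $x,h\in G$ with $xh\ne hx$. For $\theta\in\mathbb R$ put
$$a_\theta=\sum_{m\in\mathbb Z} p_me^{im\theta}x^m,\qquad b_\theta=\sum_{m\in\mathbb Z} q_me^{im\theta}x^m .$$
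Since $\sum_m q_mp_{k-m}=0$ for every $k$, we have $b_\theta a_\theta=0$, whatever the order of $x$. Thus $(hb_\theta)a_\theta=0$. If multiplication were open, Lemma 2 would give $a_\theta hb_\theta=0$ for all $\theta$. Averaging this absolutely convergent double series over $\theta\in[0,2\pi]$ yields
$$\sum_{m\in\mathbb Z}p_mq_{-m}\,x^mhx^{-m}=0 .$$
The coefficient of $h$ on the left is the sum of $p_mq_{-m}$ over those $m$ for which $x^m$ commutes with $h$. These include $m=0$ and exclude $m=\pm1$. By (4), the coefficient is at least $4/\pi^2$, a contradiction. ∎

Sections 2 and 3 together prove the theorem.

## 4. Remarks and further credit

**An explicit bound.** In Section 2 the set $E$ is nonempty, so the sets in Lemma 1 satisfy $|S_{j+1}|+1\le(|S_j|+1)^2$. Hence $N<(|E|+1)^{2^K}$, where we may take $K=\lfloor 2M^2/c\rfloor+1$. For $a,b$ normalized as in Section 2 and any $c>0$, condition (1) therefore gives an explicit threshold for $n$. Beyond it, $cx^n$ is not a product of elements at distance less than $\frac12$ from $a$ and $b$. The ultrapower argument states no such bound.

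**Sources of the techniques.** Step 2 is Dirichlet's box argument, and Step 3 uses an almost period as in Bohr's classical theorem on the argument of an almost periodic function. Combining a pigeonhole argument on $\ell^1$-mass with almost periods is in the spirit of Green and Konyagin [4]. Lemma 2 merges Flores's limiting argument with the short arguments behind [2, Proposition 4.1] and [6, Proposition 3.1]. That bilinear maps vanishing on zero products satisfy commutation identities is a general principle of Alaminos, Brešar, Extremera and Villena [1]. The average in Section 3 proves the one instance needed here directly.
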